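\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ws}{weak\mbox{$^*$}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Qt}{\widetilde Q}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\title{\bf A James-type precompactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the analogue of James' compactness theorem for weak precompactness. The main result holds in every Banach space:
{\it A bounded set $C$ is weakly precompact if and only if every functional has a weakly Cauchy maximizing sequence in $C$. Moreover, if $C$ contains an $\ell^1$-sequence with constant $c$ and $0<b<c$, then there is a functional all of whose maximizing sequences in $C$ have an $\ell^1$-subsequence with constant $b$.}

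\noindent Consequently, a Banach space contains no copy of $\ell^1$ exactly when the Baire-one elements form a James boundary of its bidual ball. We derive one-side and nonlinear versions. We also show that a question of Morillon on block compact dual balls is undecidable in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

James' theorem \cite{jam} can be read as a statement about sequences: {\it if every functional has one weakly convergent maximizing sequence in a bounded set $C$, then all sequences in $C$ have weakly convergent subsequences}. It has been strengthened in several directions. Cascales, Orihuela and P\'erez \cite{cop} showed that the functionals lying on one side of the set suffice, provided that the dual ball is \ws\ convex block compact. This proviso was removed by Orihuela \cite{ori} for the conic form of their result and by Moors \cite{moo1} for the one-side form; see also \cite{del-ori}. There are also quantitative versions \cite{cks} and nonlinear ones \cite{ori-rui,sai,moo2}. All of these results conclude that a set is weakly compact, or estimate how far it is from being so.

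The other basic criterion for extracting subsequences is Rosenthal's theorem \cite{ros}: {\it a bounded set is weakly precompact if and only if it contains no $\ell^1$-sequence}. It is a tool in several proofs of James' theorem \cite{mor,gas} and in Pfitzner's solution of the boundary problem \cite{pfi}. Our purpose is to show that weak precompactness has a James' theorem of its own. We have not found the following question treated in the literature, even for separable spaces.

\begin{que}\label{que:main}
Let $C$ be a bounded subset of a Banach space in which every functional has a weakly Cauchy maximizing sequence. Must $C$ be weakly precompact?
\end{que}

The answer is affirmative, with no restriction on the space and no loss in the constants. Call $x^{**}\in E^{**}$ \emph{fragmented} if its restriction to each nonempty \ws-compact subset of $B_{E^*}$ has a point of \ws-continuity.

\begin{thm}\label{thm:main}
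For a nonempty bounded subset $C$ of a Banach space $E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is weakly precompact.
\item[(ii)] Every $x^*\in E^*$ has a weakly Cauchy maximizing sequence in $C$.
\item[(iii)] Every $x^*\in E^*$ attains its supremum on $\overline{C}^{w^*}\subset E^{**}$ at a fragmented element.
\end{enumerate}
Moreover, if $C$ contains an $\ell^1$-sequence with constant $c$ and $0<b<c$, then there is $x^*\in E^*$ such that every maximizing sequence for $x^*$ in $C$ has a subsequence which is an $\ell^1$-sequence with constant $b$.
\end{thm}

In weakly sequentially complete spaces, (ii)$\Rightarrow$(i) is James' theorem itself. In general the maximizers are allowed to leave the space, and the theorem is then closer to the bidual characterizations of $\ell^1$. Odell and Rosenthal \cite{ode-ros} proved that a separable space contains no copy of $\ell^1$ if and only if \emph{all} elements of its bidual are Baire-one. E.~and P.~Saab \cite{saab} proved the same for arbitrary spaces with fragmented in place of Baire-one; see also \cite{hay}. Theorem \ref{thm:main} shows that it is enough to examine one norming element for each functional. In this form the Odell--Rosenthal criterion is also true without separability (Corollary \ref{cor:spaces}).

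The usual approach through the Rainwater--Simons theorem does not seem to reach Question \ref{que:main}. That theorem says that a boundary detects the weakly null sequences. But the Baire-one functions already detect the weakly null sequences of measures on $[0,1]$, by the Dieudonn\'e--Grothendieck theorem, although $C[0,1]$ contains $\ell^1$.

We choose the functional at random instead. After a random perturbation, a functional has almost surely a unique maximizer as far as a given countable set of functionals can see. Ekeland's principle lets us approximately prescribe the expectation of this maximizer. We prescribe a function without points of continuity, and show that some maximizer inherits this behaviour. The difficulty is that in a nonseparable space \ws-limits need not be sequential, so they need not commute with expectations.

In Section \ref{sec:ext} we encode those limits by a Markov operator, and prove that this operator can be changed without changing the support function of $C$. In Section \ref{sec:random} we construct the random maximizer and then adapt the Markov operator to it, see Proposition \ref{pro:transfer}.

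Section \ref{sec:main} contains the proof of Theorem \ref{thm:main} and its consequences for spaces. In Section \ref{sec:oneside} we deduce the counterparts for weak precompactness of the one-side, conic and nonlinear James' theorems. The last section includes an answer to a question of Morillon \cite{mor} that was left open in \cite{cop}.

\subsection{Notation and terminology}

Banach spaces are real, subspaces need not be closed, and \cite{fab} is our general reference. A set is \emph{weakly precompact} if each of its sequences has a weakly Cauchy subsequence. A bounded sequence $(x_n)$ is an \emph{$\ell^1$-sequence with constant} $c>0$ if $\|\sum\lambda_nx_n\|\ge c\sum|\lambda_n|$ for all finitely supported scalars $(\lambda_n)$. An element of $E^{**}$ is \emph{Baire-one} if it is the \ws-limit of a sequence in $E$. By Baire's theorem such an element is fragmented.

For nonempty bounded $C\subset E$ and $x^*\in E^*$ we write $\sup(x^*,C)$ and $\inf(x^*,C)$ for the supremum and infimum of $x^*$ on $C$. A sequence $(x_n)$ in $C$ is \emph{maximizing} for $x^*$ if $x^*(x_n)\to\sup(x^*,C)$; minimizing sequences are defined in the same way. All \ws-cluster points of a maximizing sequence belong to
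\[
\Max(x^*,C):=\{x^{**}\in\overline{C}^{w^*}\colon \langle x^{**},x^*\rangle=\sup(x^*,C)\}.
\]
A subset of $B_{E^{**}}$ is a \emph{James boundary} if it meets $\Max(x^*,B_E)$ for every $x^*$.

Throughout, $T$ is a nonempty countable set, and $\ell^\infty(T)=\ell^1(T)^*$ carries the pointwise order. A \emph{Markov operator} is a positive linear map $P\colon\ell^\infty(T)\to\ell^\infty(T)$ with $P1=1$. It is not assumed to be \ws-continuous. By Tychonoff's theorem the set $\mathcal M$ of Markov operators is compact for the weakest topology making all maps $P\mapsto(Pw)(t)$ continuous. A function $w\in\ell^\infty(T)$ is \emph{$P$-harmonic} if $Pw=w$, and \emph{$P$-superharmonic} if $Pw\le w$.

We denote by $\Pi(T)$ the convex set of finitely supported probability measures on $T$, and put $a(w)=\sum_ta(t)w(t)$. Since $(Pw)(t)\le\sup w$, the separation theorem gives, for each $P\in\mathcal M$ and $t\in T$, a net $(a_i)$ in $\Pi(T)$ such that
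\begin{equation}\label{eq:net}
(Pw)(t)=\lim_i a_i(w)\quad\text{for every }w\in\ell^\infty(T).
\end{equation}

\section{Harmonic extension of operators}\label{sec:ext}

An operator $S\colon E\to\ell^\infty(T)$ of norm at most one is the same thing as a family $(d_t)_{t\in T}$ in $B_{E^*}$, where $d_t(x)=(Sx)(t)$. The identity $PS=S$ says that each $d_t$ is a prescribed generalized \ws-limit of the family. Such relations can be kept when $S$ is extended. The proof is the classical Hahn--Banach--Kantorovich argument.

\begin{lem}\label{lem:ext}
Let $P\in\mathcal M$, let $F$ be a subspace of $E$, and let $R\colon F\to\ell^\infty(T)$ be an operator with $\|R\|\le1$ and $PR=R$. Then $R$ has an extension $S\colon E\to\ell^\infty(T)$ with $\|S\|\le1$ and $PS=S$.
\end{lem}

\begin{proof}
By Zorn's lemma it suffices to extend $R$ to $F+\R x$ for one $x\notin F$. For $y\in F$ consider the $P$-harmonic functions
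\[
l_y=Ry-\|y-x\|,\qquad m_y=Ry+\|y-x\|.
\]
They satisfy $l_y\le m_{y'}$ for all $y,y'\in F$. Let $v$ be the pointwise infimum of all $P$-superharmonic functions that majorize every $l_y$. Then $l_y\le v\le m_y$ for all $y$.

If $w$ is one of these majorants, then $Pv\le Pw\le w$. Hence $Pv\le v$. It follows that $Pv$ is $P$-superharmonic, and $Pv\ge Pl_y=l_y$ for every $y$. So $v\le Pv$ by the definition of $v$. Thus $v$ is $P$-harmonic and $\|Ry-v\|_\infty\le\|y-x\|$ for all $y\in F$. Sending $x$ to $v$ gives the required extension.
\end{proof}

In Pryce's proof of James' theorem \cite{pry} one passes to a subsequence of functionals so that certain suprema no longer depend on the choice of a cluster point. The next result does this for a whole system of limits at once.

\begin{pro}\label{pro:stab}
Let $C\subset E$ be bounded and let $E_0$ be a separable subspace of $E$ that meets $C$. Let $S_0\colon E_0\to\ell^\infty(T)$ and $P_0\in\mathcal M$ satisfy $\|S_0\|\le1$ and $P_0S_0=S_0$, and let $u\in\ell^\infty(T)$.

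Then there are $Q\in\mathcal M$ with $Qu=P_0u$, a countable set $N\subset\ell^\infty(T)$ and a continuous sublinear function $\sigma\colon\ell^1(T)\to\R$ with the following property. For every $P\in\mathcal M$ that agrees with $Q$ on $N$, there is an extension $S\colon E\to\ell^\infty(T)$ of $S_0$ with $\|S\|\le1$, $PS=S$ and
\begin{equation}\label{eq:sigma}
\sup_{x\in C}\langle Sx,f\rangle=\sigma(f)\quad\text{for every }f\in\ell^1(T).
\end{equation}
\end{pro}

\begin{proof}
Call a pair $(F,R)$ \emph{admissible} if $F$ is a separable subspace of $E$ containing $E_0$, the operator $R\colon F\to\ell^\infty(T)$ extends $S_0$ and has norm at most one, and the set
\[
\mathcal M(F,R):=\{P\in\mathcal M\colon PR=R,\ Pu=P_0u\}
\]
is nonempty. These sets are closed in $\mathcal M$ and decrease when the pair is extended. By compactness, the union of an increasing sequence of admissible pairs is admissible. Put
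\[
\sigma_{F,R}(f):=\sup\{\langle Rx,f\rangle\colon x\in C\cap F\}.
\]
This is a sublinear function with $|\sigma_{F,R}(f)|\le\|f\|_1\sup_{x\in C}\|x\|$.

Let $(f_k)_{k\ge1}$ list a countable dense subset of $\ell^1(T)$, each element infinitely often. Start with $(F_0,R_0)=(E_0,S_0)$. For $k\ge1$ choose an admissible extension $(F_k,R_k)$ of $(F_{k-1},R_{k-1})$ such that
\begin{equation}\label{eq:greedy}
\sigma_{F,R}(f_k)\le\sigma_{F_k,R_k}(f_k)+1/k
\end{equation}
for every admissible extension $(F,R)$ of $(F_{k-1},R_{k-1})$. Let $(E_1,S_1)$ be the union of these pairs. Put $\sigma=\sigma_{E_1,S_1}$ and take any $Q\in\mathcal M(E_1,S_1)$. Let $N$ consist of $u$ and a countable norm dense subset of $S_1(E_1)$.

Suppose that $P$ agrees with $Q$ on $N$. Then $P\in\mathcal M(E_1,S_1)$, and Lemma \ref{lem:ext} extends $S_1$ to an operator $S$ on $E$ with $\|S\|\le1$ and $PS=S$. Given $x\in C$, the space $E_1+\R x$ with the restriction of $S$ is an admissible pair extending every $(F_k,R_k)$. By \eqref{eq:greedy} we get $\langle Sx,f_k\rangle\le\sigma(f_k)+1/k$ for all $k$. Hence $\langle Sx,f\rangle\le\sigma(f)$ on a dense set, and so for every $f$. The reverse inequality in \eqref{eq:sigma} holds because $S$ extends $S_1$.
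\end{proof}

\section{Random perturbation of functionals}\label{sec:random}

Let $\Omega=[-1,1]^T$ with the product of the uniform probability measures, and write $\E$ for expectation. A \emph{random function} is a bounded map $F\colon(\omega,t)\mapsto F_\omega(t)$ from $\Omega\times T$ to $\R$ which is measurable in $\omega$. Equalities and inequalities between random functions are meant almost everywhere. Thus $F_\omega$ and $\E F$ belong to $\ell^\infty(T)$. Elements of $\ell^\infty(T)$ are regarded as random functions that do not depend on $\omega$.

The first lemma combines two standard devices: smoothing a convex function by convolution, and Ekeland's variational principle \cite{eke}.

\begin{lem}\label{lem:smooth}
Let $\sigma$ be a continuous sublinear function on $\ell^1(T)$, let $u\in\ell^\infty(T)$ satisfy $\langle u,\cdot\rangle\le\sigma$, and let $\varepsilon>0$. There are a family $(f_\omega)_{\omega\in\Omega}$ in $\ell^1(T)$ and a random function $Z$ such that $\|\E Z-u\|_\infty\le\varepsilon$ and, for almost every $\omega$,
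\begin{equation}\label{eq:unique}
w\in\ell^\infty(T),\quad\langle w,\cdot\rangle\le\sigma,\quad\langle w,f_\omega\rangle=\sigma(f_\omega)\quad\Longrightarrow\quad w=Z_\omega.
\end{equation}
\end{lem}

\begin{proof}
Fix a summable family $(p_t)_{t\in T}$ of strictly positive numbers. Define $g_\omega\in\ell^1(T)$ by $g_\omega(t)=p_t\,\omega(t)$, and put
\[
\Phi(f):=\E\,\sigma(f+g_\omega),\qquad f\in\ell^1(T).
\]
The functions $\sigma$ and $\Phi$ are Lipschitz, and $\Phi(f)\ge\E\langle u,f+g_\omega\rangle=\langle u,f\rangle$.

Let $\partial_t$ denote the derivative in the direction of the unit vector $e_t$. Fix $f$ and $t$. With the other coordinates of $\omega$ fixed, $\sigma(f+g_\omega)$ is a convex function of $\omega(t)$. By Fubini's theorem, $\partial_t\sigma(f+g_\omega)$ therefore exists for almost every $\omega$. By dominated convergence, $\partial_t\Phi(f)$ exists and equals $\E\,\partial_t\sigma(f+g_\omega)$.

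The function $\Psi=\Phi-\langle u,\cdot\rangle$ is continuous and nonnegative. Ekeland's principle gives $f$ such that $\Psi(f')\ge\Psi(f)-\varepsilon\|f'-f\|_1$ for all $f'$. Hence $|\partial_t\Phi(f)-u(t)|\le\varepsilon$ for every $t$. Put $f_\omega=f+g_\omega$ and $Z_\omega(t)=\partial_t\sigma(f_\omega)$, with the value $0$ where the derivative does not exist. Then $\|\E Z-u\|_\infty\le\varepsilon$.

For almost every $\omega$ all these derivatives exist. If $w$ is as in \eqref{eq:unique}, then $\sigma(f_\omega+se_t)\ge\sigma(f_\omega)+s\,w(t)$ for all $s\in\R$. So $w(t)=Z_\omega(t)$.
\end{proof}

Applying $Q\in\mathcal M$ to each $F_\omega$ separately need not give a measurable function of $\omega$. We use instead the random function $\Qt F$ defined, through the duality $L^\infty(\Omega)=L^1(\Omega)^*$, by
\[
\E\big[\varphi\,(\Qt F)(t)\big]=Q\big(\E[\varphi F]\big)(t),\qquad\varphi\in L^1(\Omega),\ t\in T.
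\]
The map $\Qt$ is linear and positive, it coincides with $Q$ on $\ell^\infty(T)$, and
\begin{equation}\label{eq:fubini}
\E\,\Qt F=Q\,\E F.
\end{equation}
On countably many random functions, $\Qt$ is realized pointwise by another Markov operator. This is the elementary step in Mokobodzki's construction of medial limits \cite{mey}, and it needs no set-theoretic hypothesis.

\begin{lem}\label{lem:medial}
Let $Q\in\mathcal M$ and let $\mathcal F$ be a countable family of random functions. There is $P\in\mathcal M$ such that, for almost every $\omega$,
\begin{equation}\label{eq:medial}
P(F_\omega)=(\Qt F)_\omega\quad\text{for every }F\in\mathcal F.
\end{equation}
\end{lem}

\begin{proof}
Write $\mathcal F=\{F^1,F^2,\dots\}$. Fix $t$ and let $(a_i)$ be a net as in \eqref{eq:net} for $Q$. For $\varphi\in L^2(\Omega)$ and every $k$,
\[
\E\big[\varphi\,a_i(F^k_\omega)\big]=a_i\big(\E[\varphi F^k]\big)\longrightarrow\E\big[\varphi\,(\Qt F^k)(t)\big].
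\]
So $a_i(F^k_\omega)\to(\Qt F^k)(t)$ weakly in $L^2(\Omega)$. Mazur's theorem in $L^2(\Omega)^n$ gives $a_{t,n}\in\Pi(T)$ with
\[
\big\|a_{t,n}(F^k_\omega)-(\Qt F^k)_\omega(t)\big\|_{L^2(\Omega)}\le2^{-n}\quad\text{for }k\le n.
\]
Consequently, for almost every $\omega$, we have $\lim_na_{t,n}(F^k_\omega)=(\Qt F^k)_\omega(t)$ for all $k$ and $t$. Define $P_n\in\mathcal M$ by $(P_nw)(t)=a_{t,n}(w)$, and let $P$ be a cluster point of $(P_n)$ in $\mathcal M$.
\end{proof}

The order of the choices is the point of the next statement. The random maximizer $Z$ is fixed first, and the functionals that it maximizes are chosen afterwards.

\begin{pro}\label{pro:transfer}
Let $C$, $E_0$, $S_0$ and $P_0$ be as in Proposition \ref{pro:stab}. Let $u$ be the pointwise limit of a sequence in $S_0(C\cap E_0)$, and let $\varepsilon>0$. Then there are $Q\in\mathcal M$ and a random function $Z$ with
\[
Qu=P_0u,\qquad\|\E Z-u\|_\infty\le\varepsilon,
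\]
and with the following property. For every countable family $\mathcal F$ of random functions there are $P\in\mathcal M$ and functionals $(d_t)_{t\in T}$ in $B_{E^*}$ such that:
\begin{enumerate}
\item[(a)] for every $x\in E$ the function $t\mapsto d_t(x)$ is $P$-harmonic;
\item[(b)] \eqref{eq:medial} holds for almost every $\omega$;
\item[(c)] for almost every $\omega$ there is $x^*_\omega\in E^*$ such that
\[
\langle x^{**},d_t\rangle=Z_\omega(t)\quad\text{for all }x^{**}\in\Max(x^*_\omega,C)\text{ and }t\in T.
\]
\end{enumerate}
\end{pro}

\begin{proof}
Take $Q$, $N$ and $\sigma$ from Proposition \ref{pro:stab}. The case $P=Q$ of \eqref{eq:sigma} shows that $\langle S_0x,\cdot\rangle\le\sigma$ for $x\in C\cap E_0$. By dominated convergence, $\langle u,\cdot\rangle\le\sigma$. Take $(f_\omega)$ and $Z$ from Lemma \ref{lem:smooth}.

Given $\mathcal F$, apply Lemma \ref{lem:medial} to $\mathcal F\cup N$. The resulting $P$ satisfies (b) and agrees with $Q$ on $N$. Let $S$ be the extension given by Proposition \ref{pro:stab}, and put $d_t(x)=(Sx)(t)$. Then (a) holds, and \eqref{eq:sigma} becomes
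\[
\sup\Big(\sum_tf(t)d_t,\,C\Big)=\sigma(f),\qquad f\in\ell^1(T).
\]
Put $x^*_\omega=\sum_tf_\omega(t)d_t$. If $x^{**}\in\Max(x^*_\omega,C)$, then $w(t)=\langle x^{**},d_t\rangle$ satisfies $\langle w,\cdot\rangle\le\sigma$ and $\langle w,f_\omega\rangle=\sigma(f_\omega)$. So (c) follows from \eqref{eq:unique}.
\end{proof}

\section{James' theorem for weakly precompact sets}\label{sec:main}

We must now pass from the discontinuity of $\E Z$ to that of a single $Z_\omega$. Points of continuity do not behave well under averaging, so we work with envelopes, as in Choquet theory. Given $P\in\mathcal M$ and $h,z\in\ell^\infty(T)$, write
\[
h\preceq_Pz
\]
if $h$ is $P$-harmonic and lies below every $P$-superharmonic majorant of $z$. The first lemma shows that such an $h$ can be found for $Z_\omega$ with a large mean. The second one explains what this says about $Z_\omega$.

\begin{lem}\label{lem:envelope}
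Let $Q\in\mathcal M$, let $Z$ be a random function and let $\beta\in\R$. Suppose that $\max(\E Z,\,Q\E Z)\ge\beta$ on $T$. Then there are a random function $H$ with $\E H\ge\beta$ on $T$ and a countable family $\mathcal F$ of random functions with the following property. If $P\in\mathcal M$ satisfies \eqref{eq:medial} for almost every $\omega$, then $H_\omega\preceq_PZ_\omega$ for almost every $\omega$.
\end{lem}

\begin{proof}
Let $|Z|\le K$. For countable ordinals define
\[
W^0=Z,\qquad W^{\alpha+1}=\max(W^\alpha,\Qt W^\alpha),\qquad W^\lambda=\sup_{\alpha<\lambda}W^\alpha\quad(\lambda\text{ a limit}).
\]
These random functions increase with $\alpha$ and are bounded by $K$. For each $t$ the map $\alpha\mapsto\E W^\alpha(t)$ is a nondecreasing real function on $\omega_1$, so it is eventually constant. As $T$ is countable, there is a countable $\gamma\ge1$ with $W^{\gamma+1}=W^\gamma$. Then $\Qt W^\gamma\le W^\gamma$, and \eqref{eq:fubini} gives
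\[
\E W^\gamma\ge\E W^1\ge\max(\E Z,\,Q\E Z)\ge\beta.
\]

Now define
\[
H^0=W^\gamma,\qquad H^{\alpha+1}=\Qt H^\alpha,\qquad H^\lambda=\inf_{\alpha<\lambda}H^\alpha\quad(\lambda\text{ a limit}).
\]
These are also bounded by $K$. We check by induction that $\Qt H^\alpha\le H^\alpha$, so that the family decreases, and that $\E H^\alpha\ge\beta$. At a successor, the first inequality follows from the positivity of $\Qt$, and $\E H^{\alpha+1}=Q\E H^\alpha\ge\beta$. At a countable limit $\lambda$ we have $\Qt H^\lambda\le\Qt H^\alpha=H^{\alpha+1}$ for all $\alpha<\lambda$, whence $\Qt H^\lambda\le H^\lambda$. Monotone convergence along a cofinal sequence gives $\E H^\lambda\ge\beta$.

As before, this family becomes constant at a countable stage. Its final value $H$ satisfies
\[
\Qt H=H,\qquad H\le W^\gamma,\qquad\E H\ge\beta.
\]
Put $\mathcal F=\{H\}\cup\{W^\alpha\colon\alpha\le\gamma\}$, and let $P$ satisfy \eqref{eq:medial} almost everywhere. Only countably many null sets are involved. So for almost every $\omega$ the function $H_\omega$ is $P$-harmonic, $H_\omega\le W^\gamma_\omega$, and the recursion defining $(W^\alpha_\omega)_{\alpha\le\gamma}$ holds with $P$ in place of $\Qt$. If $w\ge Z_\omega$ is $P$-superharmonic, induction on $\alpha$ gives $w\ge W^\alpha_\omega$ for all $\alpha\le\gamma$. Hence $w\ge H_\omega$.
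\end{proof}

Let $\tau_P$ be the weakest topology on $\Pi(T)$ for which $a\mapsto a(w)$ is continuous for every $P$-harmonic $w$. It need not be Hausdorff.

\begin{lem}\label{lem:dense}
Suppose that $h\preceq_Pz$. If $V\subset\Pi(T)$ is $\tau_P$-open and $a\in V$, then $\sup_{a'\in V}a'(z)\ge a(h)$.
\end{lem}

\begin{proof}
For $a\in\Pi(T)$ put
\[
\hat z(a):=\inf\Big\{\sup_{a'\in V}a'(z)\colon V\text{ is $\tau_P$-open},\ a\in V\Big\}.
\]
This function is bounded and upper semicontinuous. It is concave, because $a\mapsto a(z)$ is affine and convex combinations are jointly $\tau_P$-continuous. Put $w(t)=\hat z(\delta_t)$. Then $w\ge z$, and concavity gives $a(w)\le\hat z(a)$ for all $a$.

Fix $t$ and take a net $(a_i)$ as in \eqref{eq:net}. For $P$-harmonic $v$ we have $a_i(v)\to(Pv)(t)=v(t)$. This means that $a_i\to\delta_t$ in $\tau_P$. Therefore
\[
(Pw)(t)=\lim_ia_i(w)\le\limsup_i\hat z(a_i)\le\hat z(\delta_t)=w(t).
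\]
So $w$ is a $P$-superharmonic majorant of $z$, and hence $w\ge h$. We conclude that $\hat z(a)\ge a(w)\ge a(h)$.
\end{proof}

The following result is the core of the paper.

\begin{thm}\label{thm:core}
Let $C\subset E$ be a bounded set containing an $\ell^1$-sequence with constant $c$, and let $0<b<c$. Then there are $x^*\in E^*$, a nonempty set $M\subset B_{E^*}$ and $r\in\R$ with the following property. On each nonempty relatively \ws-open subset of $M$, every $x^{**}\in\Max(x^*,C)$ takes a value greater than $r+b$ and a value less than $r-b$.
\end{thm}

\begin{proof}
Let $(y_n)$ be an $\ell^1$-sequence in $C$ with constant $c$, and put $E_0=\lin\{y_n\colon n\in\N\}$. Let $T$ be the countable set of eventually constant sequences $t=(t_n)\in\{-1,1\}^\N$. The formula
\[
S_0\Big(\sum_n\lambda_ny_n\Big)(t)=c\sum_n\lambda_nt_n
\]
defines an operator $S_0\colon E_0\to\ell^\infty(T)$ of norm at most one. The sequence $(S_0y_n)$ converges pointwise to $u(t):=c\lim_nt_n$.

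Let $t^{(k)}$ be obtained from $t$ by reversing all the signs $t_n$ with $n\ge k$. Fix a free ultrafilter $\mathcal U$ on $\N$ and define $P_0\in\mathcal M$ by
\[
(P_0w)(t)=\lim_{k,\mathcal U}w(t^{(k)}).
\]
Then $P_0S_0=S_0$ and $P_0u=-u$.

Choose $\beta$ with $b<\beta<c$, and take $Q$ and $Z$ from Proposition \ref{pro:transfer} with $\varepsilon=c-\beta$. As $Qu=-u$, we have
\[
\|\E Z-u\|_\infty\le\varepsilon,\qquad\|Q\E Z+u\|_\infty\le\varepsilon.
\]
Since $|u|=c$ everywhere, at each point of $T$ one of $\E Z$ and $Q\E Z$ is at least $\beta$, and the other is at most $-\beta$. So Lemma \ref{lem:envelope} applies to both $Z$ and $-Z$. It gives random functions $H$ and $H'$ and countable families $\mathcal F$ and $\mathcal F'$. Let $P$ and $(d_t)$ be given by Proposition \ref{pro:transfer} for $\mathcal F\cup\mathcal F'$.

Fix $s\in T$. Since $\E(H+H')(s)\ge2\beta$, the inequality $H_\omega(s)+H'_\omega(s)>2b$ holds with positive probability. Choose such an $\omega$ outside the exceptional null sets of Proposition \ref{pro:transfer} and Lemma \ref{lem:envelope}. Write $z=Z_\omega$, $h=H_\omega$, $h'=H'_\omega$ and $x^*=x^*_\omega$. Then
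\[
h\preceq_Pz,\qquad h'\preceq_P-z,\qquad h(s)+h'(s)>2b.
\]
Choose $r$ with $b-h'(s)<r<h(s)-b$. The set
\[
U:=\{a\in\Pi(T)\colon a(h)>r+b,\ a(h')>b-r\}
\]
is $\tau_P$-open and contains $\delta_s$. Define $d\colon\Pi(T)\to B_{E^*}$ by $d(a)=\sum_ta(t)d_t$. This map is $\tau_P$-to-\ws\ continuous by Proposition \ref{pro:transfer}(a). Put $M=d(U)$.

Let $O$ be a \ws-open set meeting $M$. Then $V=U\cap d^{-1}(O)$ is nonempty and $\tau_P$-open. Lemma \ref{lem:dense}, applied to $z$ and to $-z$, gives $a,a'\in V$ with $a(z)>r+b$ and $a'(z)<r-b$. The points $d(a)$ and $d(a')$ lie in $M\cap O$. By Proposition \ref{pro:transfer}(c), every $x^{**}\in\Max(x^*,C)$ takes the values $a(z)$ and $a'(z)$ at them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii): Take a weakly Cauchy subsequence of any maximizing sequence.

(ii)$\Rightarrow$(iii): The \ws-limit of a weakly Cauchy maximizing sequence is a Baire-one element of $\Max(x^*,C)$.

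(iii)$\Rightarrow$(i): If $C$ is not weakly precompact, it contains an $\ell^1$-sequence by Rosenthal's theorem. Take $x^*$ and $M$ from Theorem \ref{thm:core}. Each $x^{**}\in\Max(x^*,C)$ oscillates by at least $2b$ on every nonempty relatively \ws-open subset of $\overline M^{w^*}$. So no element of $\Max(x^*,C)$ is fragmented.

For the last assertion take $x^*$, $M$ and $r$ from Theorem \ref{thm:core}. Let $(x_n)$ be a maximizing sequence for $x^*$, and let $x^{**}\in\Max(x^*,C)$ be one of its \ws-cluster points. As in \cite{ode-ros}, we choose $n_1<n_2<\dots$ so that for every $k$ and every $\theta\in\{-1,1\}^k$ the relatively \ws-open subset
\[
M_\theta:=\{y^*\in M\colon\theta_j\,(y^*(x_{n_j})-r)>b\text{ for all }j\le k\}
\]
of $M$ is nonempty. For $k=0$ this set is $M$. Given $n_1,\dots,n_k$, pick in each $M_\theta$ a point where $x^{**}>r+b$ and a point where $x^{**}<r-b$. Infinitely many of the $x_n$ satisfy the same $2^{k+1}$ strict inequalities, so we can choose $n_{k+1}$.

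Given scalars $\lambda_1,\dots,\lambda_k$, take signs $\theta_j$ with $\theta_j\lambda_j=|\lambda_j|$, and points $y^*\in M_\theta$ and $z^*\in M_{-\theta}$. Then
\[
2\Big\|\sum_{j\le k}\lambda_jx_{n_j}\Big\|\ge(y^*-z^*)\Big(\sum_{j\le k}\lambda_jx_{n_j}\Big)\ge2b\sum_{j\le k}|\lambda_j|.\qedhere
\]
\end{proof}

For unit balls we obtain the following characterization.

\begin{cor}\label{cor:spaces}
For a Banach space $E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ contains no isomorphic copy of $\ell^1$.
\item[(ii)] For every $x^*\in E^*$ there is a weakly Cauchy sequence $(x_n)$ in $B_E$ with $x^*(x_n)\to\|x^*\|$.
\item[(iii)] The Baire-one elements of $B_{E^{**}}$ form a James boundary.
\end{enumerate}
If these conditions fail, then for every $\varepsilon\in(0,1)$ there is a norm-one $x^*\in E^*$ such that every sequence $(x_n)$ in $B_E$ with $x^*(x_n)\to1$ has an $\ell^1$-subsequence with constant $1-\varepsilon$.
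\end{cor}

\begin{proof}
The equivalences follow from Theorem \ref{thm:main} for $C=B_E$ and Rosenthal's theorem. If $E$ contains $\ell^1$, James' distortion theorem \cite{jam2} gives an $\ell^1$-sequence in $B_E$ with constant $1-\varepsilon/2$. Apply the last assertion of Theorem \ref{thm:main} with $b=1-\varepsilon$. The functional obtained is nonzero, because constant sequences are maximizing for $0$, so we may normalize it.
\end{proof}

\section{One-side and nonlinear versions}\label{sec:oneside}

We turn to the counterparts of the main theorems of \cite{cop,moo1}, \cite{ori} and \cite{sai}. They are reduced to Theorem \ref{thm:main} by projective changes of variable. We learned this idea from Moors' treatment of sublevel sets \cite{moo2}.

\begin{thm}\label{thm:oneside}
Let $A$ and $B$ be nonempty bounded subsets of $E$ whose convex hulls are at positive distance. Suppose that every $x^*\in E^*$ with
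\[
\sup(x^*,B)<\inf(x^*,A)
\]
has a weakly Cauchy minimizing sequence in $A$ and a weakly Cauchy maximizing sequence in $B$. Then $A$ and $B$ are weakly precompact.
\end{thm}

\begin{proof}
Put $C=A-B$. Every $x^*$ with $\inf(x^*,C)>0$ has a weakly Cauchy minimizing sequence in $C$. By separation there is $x_0^*\in E^*$ with $x_0^*\ge1$ on $C$. For $x\in C$ define
\[
\psi(x)=2x_0^*(x)-1,\qquad J(x)=x/\psi(x).
\]
The function $\psi$ is bounded and $\psi\ge1$. We show that the bounded set $C'=J(C)\cup\{0\}$ satisfies Theorem \ref{thm:main}(ii).

Let $y^*\in E^*$ and $m=\sup(y^*,C')$. If $m=0$, the zero sequence is maximizing. If $m>0$, put $x^*=2mx_0^*-y^*$. Then
\[
x^*(x)-m=\psi(x)\big(m-y^*(J(x))\big)\quad\text{for }x\in C.
\]
Hence $\inf(x^*,C)=m>0$, and $J$ maps minimizing sequences for $x^*$ to maximizing sequences for $y^*$. It also preserves weakly Cauchy sequences, because $\psi$ converges along them to a limit at least $1$.

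Thus $C'$ is weakly precompact. Any sequence in $C$ has a subsequence $(x_n)$ for which $(J(x_n))$ is weakly Cauchy and $(\psi(x_n))$ converges. Then $x_n=\psi(x_n)J(x_n)$ is weakly Cauchy. So $C$ is weakly precompact. Finally, $A$ and $-B$ are contained in translates of $C$.
\end{proof}

\begin{cor}\label{cor:conic}
Let $D\subset E$ be a nonempty weakly precompact set with $0\notin\overline{\co}(D)$, and let $C\subset E$ be nonempty and bounded. If every $x^*\in E^*$ with $\sup(x^*,D)<0$ has a weakly Cauchy maximizing sequence in $C$, then $C$ is weakly precompact.
\end{cor}

\begin{proof}
After a translation we may assume that $0\in C$. Take $x_0^*$ with $\sup(x_0^*,D)<0$, and then $\lambda>0$ so large that $B=C+\lambda D$ satisfies $\sup(x_0^*,B)<0$. If $\sup(x^*,B)<0$, then $\sup(x^*,D)<0$, because $0\in C$. So $x^*$ has weakly Cauchy maximizing sequences in $C$ and in $D$, and hence in $B$. Theorem \ref{thm:oneside} with $A=\{0\}$ shows that $B$ is weakly precompact, and therefore so is $C$.
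\end{proof}

In the variational version no convexity or semicontinuity is required.

\begin{thm}\label{thm:nonlinear}
Let $\varphi\colon E\to\R\cup\{+\infty\}$ be a proper function such that $\varphi^*(x^*):=\sup_E(x^*-\varphi)$ is finite for every $x^*\in E^*$. The following are equivalent:
\begin{enumerate}
\item[(i)] Every sublevel set $\{\varphi\le\mu\}$, $\mu\in\R$, is weakly precompact.
\item[(ii)] For every $x^*\in E^*$ the function $x^*-\varphi$ has a weakly Cauchy maximizing sequence.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\varphi^*(0)$ is finite, we may add a constant and assume that $\varphi\ge1$. For $x\in\dom\varphi$, $x^*\in E^*$ and $\eta>0$ we have
\begin{equation}\label{eq:young}
x^*(x)\le\eta\,\varphi(x)+\eta\,\varphi^*(x^*/\eta).
\end{equation}

(i)$\Rightarrow$(ii): By \eqref{eq:young} with $\eta=1/2$, every maximizing sequence for $x^*-\varphi$ lies eventually in a sublevel set.

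(ii)$\Rightarrow$(i): Consider the set
\[
C=\{0\}\cup\{(x,1)/\varphi(x)\colon x\in\dom\varphi\}\subset E\times\R.
\]
It is weakly bounded by \eqref{eq:young}, and hence bounded. Let $m$ be the supremum on $C$ of a functional $(x^*,s)$. If $m=0$, the zero sequence is maximizing.

Suppose that $m>0$. Then $x^*+s\le m\varphi$, and there are $x_n\in\dom\varphi$ with $(x^*(x_n)+s)/\varphi(x_n)\to m$. By \eqref{eq:young} with $\eta=m/2$, the sequence $(\varphi(x_n))$ is bounded. Thus $x^*(x_n)+s-m\varphi(x_n)\to0$, and so $\varphi^*(x^*/m)=-s/m$. Let $(y_n)$ be a weakly Cauchy maximizing sequence for $x^*/m-\varphi$. Since $(x^*(y_n))$ converges, $(\varphi(y_n))$ converges to a finite limit, which is at least $1$. Therefore $(y_n,1)/\varphi(y_n)$ is a weakly Cauchy maximizing sequence for $(x^*,s)$ in $C$.

By Theorem \ref{thm:main}, $C$ is weakly precompact. A sequence in a sublevel set then has a subsequence $(x_n)$ for which $(\varphi(x_n))$ converges and $(x_n/\varphi(x_n))$ is weakly Cauchy. This subsequence is weakly Cauchy.
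\end{proof}

\section{Final remarks and questions}

\begin{enumerate}
\item The first Baire class cannot be replaced by the second in Corollary \ref{cor:spaces}. The positive and negative parts of a measure $\mu\in C[0,1]^*$ are carried by disjoint $\sigma$-compact sets $K$ and $L$. So $\mu$ attains its norm at $1_K-1_L$, which is the \ws-limit of a sequence of Baire-one elements of the bidual ball. Yet $C[0,1]$ contains $\ell^1$.

\item James' theorem was not used above, and it also follows from Proposition \ref{pro:transfer}. Suppose that the bounded set $C$ is not relatively weakly compact. Grothendieck's criterion gives $(y_n)$ in $C$ and $(y^*_k)$ in $B_{E^*}$ such that the two iterated limits of $y_k^*(y_n)$ exist and differ. Take $T=\N\cup\{\infty\}$ and $E_0=\lin\{y_n\colon n\in\N\}$, and put
\begin{gather*}
(S_0y)(k)=y_k^*(y),\qquad(S_0y)(\infty)=\lim_ky_k^*(y),\\
(P_0w)(k)=w(k),\qquad(P_0w)(\infty)=\lim_{k,\mathcal U}w(k),
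\end{gather*}
where $\mathcal U$ is a free ultrafilter. Then $P_0S_0=S_0$, while $u=\lim_nS_0y_n$ satisfies $P_0u\ne u$. For small $\varepsilon$ we get $Q\E Z\ne\E Z$, and so $\Qt Z\ne Z$. With $\mathcal F=\{Z\}$, the function $Z_\omega$ fails to be $P$-harmonic with positive probability. For almost every such $\omega$, parts (a) and (c) of the proposition show that $x^*_\omega$ does not attain its supremum on $C$.

\item The small Baire classes of Kechris and Louveau \cite{kec-lou} lie between continuity and the first Baire class. Suppose that $E$ is separable and $1\le\xi<\omega_1$, and that every functional attains its norm on $B_{E^{**}}$ at an element whose oscillation rank on $B_{E^*}$ is at most $\omega^\xi$. By Corollary \ref{cor:spaces} and \cite{ode-ros}, all elements of $E^{**}$ are Baire-one. Do they all have rank at most $\omega^\xi$?

\item A dual ball is \emph{block compact} if each of its sequences has a \ws-convergent sequence of blocks $\sum_{n\in A_k}\lambda_nx_n^*$, where the $A_k$ are disjoint finite sets and $\sum_{n\in A_k}|\lambda_n|=1$. It is \emph{convex block compact} if the $\lambda_n$ can be taken nonnegative. Morillon \cite[Question 2]{mor} asked whether these properties can differ. As noted in \cite[Section 6]{cop}, a theorem of Haydon, Levy and Odell \cite{hlo} implies that they coincide under Martin's axiom and the negation of the continuum hypothesis.

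They differ for $E=\ell^1(\omega_1)$ in the random real model, so \emph{the question is undecidable in ZFC}. We use two facts about this model, see \cite{bla}. First, $\omega_1$ null sets do not cover $\{-1,1\}^\N$. Second, $\mathfrak d=\omega_1$. This means that there are partitions $\mathcal I_\alpha$, $\alpha<\omega_1$, of $\N$ into finite intervals such that, for every such partition $\mathcal J$, there is $\alpha$ for which all but finitely many intervals of $\mathcal I_\alpha$ contain an interval of $\mathcal J$.

Let $(x_n^*)$ be a sequence in $B_{E^*}=[-1,1]^{\omega_1}$, and fix disjoint sets $A_k$ with $k$ elements. For each $\alpha$, Hoeffding's inequality and the Borel--Cantelli lemma give
\[
\frac1k\sum_{n\in A_k}\theta_nx_n^*(\alpha)\longrightarrow0
\]
for almost every $\theta\in\{-1,1\}^\N$. By the first fact, one $\theta$ works for all $\alpha$. So the ball is block compact.

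For the other property we use the argument behind Vojt\'a\v s' upper bound for the matrix chaos number, see \cite{mil-she}. Put $x_n^*(\alpha)=(-1)^j$ when $n$ lies in the $j$-th interval of $\mathcal I_\alpha$. Given convex blocks of $(x_n^*)$ with supports $A_k$, choose $\mathcal J$ so that each of its intervals contains some $A_k$. For the corresponding $\alpha$, the $\alpha$-th coordinates of the blocks take both values $1$ and $-1$ infinitely often. So the ball is not convex block compact.
\end{enumerate}

\end{document}
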